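\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rm}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{{\mathcal E}}

\begin{document}
\title{A Short Proof of Energy Distribution and Scattering for Radial
Solutions to the Energy Subcritical Wave
Equation\footnote{MSC classes: 35L71, 35L05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, elementary proofs of two theorems of R.~Shen on radial
finite-energy solutions of $\partial_t^2u-\Delta u=-|u|^{p-1}u$ in $\Rm^3$,
$3\le p<5$. The first locates the energy that fails to scatter. The second
gives scattering when the initial energy has a finite moment of order
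$\kappa>\frac{5-p}{p+1}$. We write the equation as one transport equation on
the real line and use one weighted energy identity. A piecewise linear weight
replaces the Morawetz estimates and the inward/outward energy theory in the
proof of the first theorem. The second is proved directly, without the first:
the integral of the nonlinearity along a light ray is a square integrable
function of the ray. This argument covers the endpoint
$\kappa=\frac{5-p}{p+1}$ and all $2<p<5$.
\end{abstract}

\section{Introduction}

\subsection{Background}

We study real-valued radial solutions of
\[
 \left\{\begin{array}{ll}
 \partial_t^2u-\Delta u=-|u|^{p-1}u, & (x,t)\in\Rm^3\times\Rm;\\
 (u,u_t)|_{t=0}=(u_0,u_1), &
 \end{array}\right.\qquad (CP1)
\]
with $2<p<5$ and with finite energy
\[
 E=\int_{\Rm^3}\cE(x,t)\,dx,\qquad
 \cE=\frac12|\nabla u|^2+\frac12|u_t|^2+\frac1{p+1}|u|^{p+1}.
\]
By the standard Cauchy theory (see \cite{gv} and \cite[Section 2.3]{shenhd}),
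these solutions are global, conserve $E$, and satisfy
\begin{equation}\label{class}
 (u,u_t)\in C\big(\Rm;(\dot H^1\cap L^{p+1})\times L^2\big),\qquad
 |u|^p\in L^1_{\rm loc}(\Rm;L^2).
\end{equation}
This is the only result about (CP1) that we assume. To our knowledge it is
open whether all such solutions scatter in $\dot H^1\times L^2$. The known
partial answers involve the exponents
\[
 \beta_0=\frac{2(p-2)}{p+1}\in(0,1),\qquad
 \kappa_0=1-\beta_0=\frac{5-p}{p+1},
\]
and come from two related methods.

\paragraph{Inward and outward energy} For $3\le p<5$, Shen \cite{shen} showed
that any energy which does not scatter lags behind the light cone by at least
$|t|^\beta$, for every $\beta<\beta_0$. The proof starts from the Morawetz
estimate of Perthame and Vega \cite{pv}, constructs a measure that records the
energy passing through the origin, and applies flux formulas on a series of
polygonal regions. Shen then deduced by contradiction that $u$ scatters if its
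initial energy has a finite moment of order $\kappa>\kappa_0$. The sequel
\cite{sheninward} adds a weighted Morawetz estimate to this theory. It reaches
$\kappa=\kappa_0$ and needs decay of the inward energy only. For
$\kappa>\kappa_0$ it also bounds the $L^pL^{2p}$ norm, by a decomposition of
space-time.

\paragraph{Refined Morawetz estimates} In \cite{shenhd} Shen obtained exterior
scattering and endpoint scattering in dimensions $3$ to $6$ from the
Perthame--Vega estimate, without inward and outward energies. Li, Shen and Wei
\cite{lsw} treated dimension $2$, and Li and Shen \cite{lishen} treated
sub-conformal powers; in dimension $3$ the latter prove scattering for
$\sqrt7<p<3$. These two papers compute all terms of the Perthame--Vega
identity on a symmetric time interval, and cancel the largest one by finite
speed of propagation. They combine the resulting interior decay with estimates
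on characteristic lines near the cone. This is the most economical earlier
route that we know.

\subsection{Main Results}

We prove both main theorems of \cite{shen}. The energy of a free wave $v$ is
$\frac12\|\nabla_{x,t}v(\cdot,t)\|_{L^2}^2$.

\begin{theorem}\label{main1}
Let $3\le p<5$, and let $u$ be a radial solution of (CP1) with energy
$E<\infty$. There are radial free waves $v^\pm$, with energies
$\tilde E_\pm\le E$, such that the following hold as $t\to\pm\infty$.
\begin{itemize}
\item[(a)] For every $R\in\Rm$,
 $\|\nabla_{x,t}(u-v^\pm)(\cdot,t)\|_{L^2(|x|>|t|+R)}\to0$.
\item[(b)] $\frac12\|\nabla_{x,t}(u-v^\pm)(\cdot,t)\|^2_{L^2(\Rm^3)}
 \to E-\tilde E_\pm$. In particular, $u$ scatters to $v^\pm$ in
 $\dot H^1\times L^2$ if $\tilde E_\pm=E$.
\item[(c)] For all $0<c<1$ and $0<\beta<\beta_0$,\footnote{In \cite{shen} the
 condition $\beta>0$ is tacit in the statement and explicit at the end of the
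 proof.}
 \[
  \int_{c|t|<|x|<|t|-|t|^\beta}\cE(x,t)\,dx\to E-\tilde E_\pm.
 \]
\end{itemize}
\end{theorem}

\begin{theorem}\label{main2}
Let $2<p<5$ and $\kappa\ge\kappa_0$. If a radial solution $u$ of (CP1)
satisfies
\[
 \int_{\Rm^3}(1+|x|^\kappa)\,\cE(x,0)\,dx<\infty,
\]
then there are finite-energy free waves $v^\pm$ such that
\[
 \lim_{t\to\pm\infty}
 \big\|(u-v^\pm,u_t-v_t^\pm)(\cdot,t)\big\|_{\dot H^1\times L^2}=0.
\]
\end{theorem}

\begin{remark}
The scattering theorem of \cite{shen} is the case $p\ge3$, $\kappa>\kappa_0$.
The other cases take no extra work. At this rate of decay, the range
$2<p\le\sqrt7$ appears to be new.
\end{remark}

\subsection{The idea}

\paragraph{One transport equation} We use the classical odd extension of
$w=ru$ to $r\in\Rm$. The function $b=w_t-w_r$ then describes the outward wave
on $r>0$ and the inward wave on $r<0$. The two flux formulas of \cite{shen}
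merge into one identity on the whole line, and the origin is no longer a
boundary.

\paragraph{A monotone quantity} With the weight $t-r$, truncated at the levels
$0$ and $T$, the energy is nonincreasing for $0\le t\le T$. This shows at once
that the inward energy, the potential energy and the energy in $|x|<ct$ all
tend to zero. The weight is a truncation of Morawetz's dilation multiplier
\cite{morawetz}. The inequality it gives is a one-sided radial counterpart of
those derived in \cite{lsw,lishen} from the Perthame--Vega identity. Near and
outside the cone we keep the method of characteristic lines from \cite{shen}
(estimate \eqref{tail} and Lemma \ref{exterior}).

\paragraph{Direct scattering} For Theorem \ref{main2} we do not locate the
energy at all. We show that Duhamel's integral for $b$ converges absolutely on
almost every characteristic line, with an $L^2$ majorant. Two known devices
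are combined for this purpose. One is the $r$-weighted multiplier of Dafermos
and Rodnianski \cite{dr}, applied to (CP1) by Yang \cite{yang}; compare also
the weighted Morawetz estimate in \cite{sheninward}. The other is an
interpolation of Carlson type \cite{carlson}. The appendix of \cite{shen} uses
such an interpolation, with a different weight, to study the measure at the
origin.

\subsection{The Structure of This Paper}

Section 2 reduces (CP1) to a transport equation, and Section 3 gives the
energy identity. Theorem \ref{main1} is proved in Section 4 and Theorem
\ref{main2} in Section 5. These last two sections are independent of each
other. Since $u(x,-t)$ is also a solution, both treat only $t\to+\infty$.

\section{Preliminary Results}

\subsection{Notations}

Constants implied by $\lesssim$ depend only on $p$, and $s_+=\max\{s,0\}$. The
variable $r$ ranges over all of $\Rm$. For a radial function $z$ we write
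$z(r)$ for its value at $|x|=|r|$. Given a solution $u$, put
\[
 w=ru,\quad b=w_t-w_r,\quad f=r|u|^{p-1}u,\quad
 P=\frac{2}{p+1}\frac{|w|^{p+1}}{|r|^{p-1}},\quad e=b^2+P.
\]
Note that $P$ is even in $r$, and that
\begin{equation}\label{fP}
 |f|\lesssim P^{\frac p{p+1}}\,|r|^{\frac{1-p}{p+1}}.
\end{equation}

\subsection{Reduction to a Transport Equation}

Let $(z_0,z_1)\in\dot H^1\times L^2(\Rm^3)$ be radial. Then $rz_1$ is odd,
$(rz_0)'$ is even, and $|(rz_0)'|^2=r^2|z_0'|^2+(rz_0^2)'$. Since
$rz_0^2\to0$ as $r\to0$ and as $r\to\infty$, we have for $\rho\ge0$
\begin{equation}\label{iso}
 \frac12\int_{|x|>\rho}\big(|\nabla z_0|^2+z_1^2\big)dx
 =\pi\int_{|r|>\rho}|rz_1-(rz_0)'|^2dr+2\pi\rho\,z_0(\rho)^2,
\end{equation}
where the last term is absent for $\rho=0$. Adding the potential energy gives
\begin{equation}\label{energy}
 \int_{|x|>\rho}\cE(x,t)\,dx
 =\pi\int_{|r|>\rho}e(r,t)\,dr+2\pi\rho\,u(\rho,t)^2,
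 \qquad E=\pi\int_\Rm e(r,t)\,dr.
\end{equation}
Every $g\in L^2(\Rm)$ defines a radial free wave of energy
$\pi\|g\|_{L^2}^2$, namely
\begin{equation}\label{free}
 v(r,t)=-\frac1{2r}\int_{t-r}^{t+r}g(\tau)\,d\tau,
 \qquad\text{with}\quad(\partial_t-\partial_r)(rv)=g(t-r).
\end{equation}
Applying \eqref{iso} to $u-v$, we find
\begin{equation}\label{dist}
 \frac12\|\nabla_{x,t}(u-v)(\cdot,t)\|_{L^2(\Rm^3)}^2
 =\pi\int_\Rm|b(r,t)-g(t-r)|^2dr.
\end{equation}

The equation $w_{tt}-w_{rr}=-f$ holds in distributions on all of $\Rm^2$.
Indeed both sides are odd, and testing it against an odd $\varphi$ amounts to
testing (CP1) against the smooth function $\varphi(|x|,t)/|x|$. Thus
$b_t+b_r=-f$. By \eqref{class} we have $b\in C_tL^2_r$ and
$f\in L^1_{t,\rm loc}L^2_r$. Hence, choosing the representative of $b$ that is
continuous on almost every characteristic line,
\begin{equation}\label{duhamel}
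 b(t-\tau,t)=b(-\tau,0)-\int_0^tf(s-\tau,s)\,ds
 \qquad\text{for a.e. $\tau$ and all $t$}.
\end{equation}

\subsection{Uniform Pointwise Estimates}

The following well-known fact will remove the boundary terms of \eqref{iso}
and \eqref{energy} in Section 4.

\begin{lemma}\label{boundary}
If $v$ is given by \eqref{free}, then
$\rho\,u(\rho,t)^2+\rho\,v(\rho,t)^2\to0$ as $\rho\to\infty$, uniformly in
$t$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality,
\[
 |w(\rho,t)|^{\frac{p+3}2}\lesssim\int_0^\rho|w|^{\frac{p+1}2}|w_r|\,dr
 \lesssim\rho^{\frac{p-1}2}E,\qquad\text{so}\qquad
 \rho\,u(\rho,t)^2\lesssim E^{\frac4{p+3}}\rho^{\frac{p-5}{p+3}}.
\]
For $v$, write $g=g_1+g_2$ with $g_1\in L^1$ and $\|g_2\|_{L^2}$ arbitrarily
small. Then
$\rho^{1/2}|v(\rho,t)|\le\rho^{-1/2}\|g_1\|_{L^1}+\|g_2\|_{L^2}$.
\end{proof}

\section{Energy Flux on the Whole Line}

\subsection{Weighted Energy Identity}

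\begin{proposition}\label{identity}
If $\phi$ is bounded and Lipschitz on $\Rm\times[t_1,t_2]$, then
\begin{equation}\label{id}
 \left[\int_\Rm\phi\,e\,dr\right]_{t_1}^{t_2}
 =\int_{t_1}^{t_2}\!\!\int_\Rm\left\{(\phi_t+\phi_r)\,b^2
 +\Big(\phi_t-\phi_r+(p-1)\frac\phi r\Big)P\right\}dr\,dt.
\end{equation}
\end{proposition}
\begin{proof}
The chain rule gives
\[
 (\partial_t+\partial_r)b^2=-2bf,\qquad
 (\partial_t-\partial_r)P=2bf+(p-1)\frac Pr.
\]
Add these equations, multiply by $\phi$ and integrate by parts.

The regularity \eqref{class} suffices for this computation. We have
$b^2,P\in C_tL^1_r$ and, using Hardy's inequality, $w_t,w_r,u\in C_tL^2_r$. So
$fw_t$, $fw_r$ and $P/r=\frac2{p+1}fu$ are integrable on the strip. The first
equation follows from \eqref{duhamel}. The second holds for $r\ne0$ because
$w$ is continuous and locally $H^1$. Finally $P$ is $W^{1,1}$ on each half of
the strip and is even, so it has no jump at $r=0$.
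\end{proof}

\subsection{Flux across Characteristic Lines}

An even weight recovers the classical energy inequality for light cones.

\begin{corollary}
For all $\tau\in\Rm$, $\rho>0$ and $t\ge0$,
\begin{align}
 \int_{|r|>t+\rho}e(r,t)\,dr&\le\int_{|r|>\rho}e(r,0)\,dr,\label{speed}\\
 \int_{|s-\tau|>\rho}|f(s-\tau,s)|\,ds
 &\lesssim E^{\frac p{p+1}}\rho^{-\beta_0/2}.\label{tail}
\end{align}
\end{corollary}
\begin{proof}
Take $\phi=\chi(|r|-t+\tau)$ in \eqref{id}, with
$\chi(s)=\min\{s_+/\eps,1\}$. The term $\phi P/r$ is odd and integrates to
zero. The rest of the integrand is $-2\chi'P$ for $r>0$ and $-2\chi'b^2\le0$
for $r<0$. Since $P$ is continuous for $r>0$, letting $\eps\to0$ gives, for
$\tau<t_1\le t_2$,
\[
 \int_{|r|>t_2-\tau}e(r,t_2)\,dr+2\int_{t_1}^{t_2}P(s-\tau,s)\,ds
 \le\int_{|r|>t_1-\tau}e(r,t_1)\,dr.
\]
This contains \eqref{speed}, and shows that
$\int_\tau^\infty P(s-\tau,s)\,ds\le E/(2\pi)$. By time reversal and the
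evenness of $P$, the integral over $s<\tau$ has the same bound. By \eqref{fP}
and H\"older's inequality, the left side of \eqref{tail} is therefore
\[
 \lesssim E^{\frac p{p+1}}\Big(\int_\rho^\infty r^{1-p}dr\Big)^{\frac1{p+1}}
 \lesssim E^{\frac p{p+1}}\rho^{-\beta_0/2}.\qedhere
\]
\end{proof}

\section{Energy Distribution of Solutions}

In this section $3\le p<5$.

\subsection{Decay in the Interior}

\begin{lemma}\label{interior}
For every $T>0$,
\begin{equation}\label{mono}
 \int_\Rm\min\{(T-r)_+,T\}\,e(r,T)\,dr
 \le\int_{-\infty}^0\min\{|r|,T\}\,e(r,0)\,dr.
\end{equation}
Consequently, for every $c\in(0,1)$,
\begin{equation}\label{decay}
 \lim_{t\to+\infty}\int_{-\infty}^{ct}e(r,t)\,dr=0,\qquad
 \lim_{t\to+\infty}\int_\Rm P(r,t)\,dr=0.
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{id} on $[0,T]$ with $\phi=\psi(t-r)$, where
$\psi(s)=\min\{s_+,T\}$. The coefficient of $b^2$ vanishes. After pairing $r$
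with $-r$, the right side of \eqref{id} becomes
\[
 \int_0^T\!\!\int_0^\infty\left\{2\psi'(t+r)+2\psi'(t-r)
 -(p-1)\frac{\psi(t+r)-\psi(t-r)}r\right\}P\,dr\,dt.
\]
Here $\psi'$ is the indicator function of $(0,T)$, an interval containing $t$.
So $\psi'(t+s)$ and $\psi'(t-s)$ are nonincreasing in $s>0$, and
\[
 \frac{\psi(t+r)-\psi(t-r)}r
 =\frac1r\int_0^r\big(\psi'(t+s)+\psi'(t-s)\big)ds
 \ge\psi'(t+r)+\psi'(t-r).
\]
As $p-1\ge2$, the expression in braces is nonpositive. This proves
\eqref{mono}.

The weight on the left of \eqref{mono} is at least $(1-c)T$ for $r<cT$, and
the right side is $o(T)$ by dominated convergence. This gives the first limit.
The second follows because $\int_\Rm P\,dr=2\int_{-\infty}^0P\,dr$.
\end{proof}

\subsection{The Free Wave}

\begin{lemma}\label{exterior}
There is $g\in L^2(\Rm)$ with $\pi\|g\|_{L^2}^2\le E$ such that, for every
$0<\beta<\beta_0$,
\[
 \lim_{t\to+\infty}\int_{t-t^\beta}^\infty|b(r,t)-g(t-r)|^2dr=0.
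\]
\end{lemma}
\begin{proof}
By \eqref{duhamel} and \eqref{tail}, the limit
$g(\tau)=\lim_{t\to+\infty}b(t-\tau,t)$ exists for a.e.\ $\tau$, and
\[
 |b(r,t)-g(t-r)|^2\lesssim E^{\frac{2p}{p+1}}r^{-\beta_0}
 \qquad\text{for a.e. }r>0.
\]
Fatou's lemma gives $\pi\|g\|^2_{L^2}\le E$. The interval $|r-t|<t^\beta$
contributes $O(t^{\beta-\beta_0})$ to the integral. On $r>t+t^\beta$ both
$b(r,t)$ and $g(t-r)$ tend to zero in $L^2$, the former by \eqref{speed} with
$\rho=t^\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Let $v^+$ be the free wave \eqref{free} defined by this $g$, so that
$\tilde E_+=\pi\|g\|_{L^2}^2\le E$. Fix $0<\beta<\beta_0$. Since $g\in L^2$,
\begin{equation}\label{gtail}
 \int_{-\infty}^{t-t^\beta}g(t-r)^2dr\to0.
\end{equation}
With Lemma \ref{exterior} and $\int P\,dr\to0$, this gives
$\pi\int_{t-t^\beta}^\infty e\,dr\to\tilde E_+$. By conservation of energy,
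\begin{equation}\label{rest}
 \pi\int_{-\infty}^{t-t^\beta}e(r,t)\,dr\to E-\tilde E_+.
\end{equation}

\paragraph{Part (a)} For large $t$, the set $\{|r|>t+R\}$ lies in
$\{r>t-t^\beta\}\cup\{r<0\}$. The function $b(r,t)-g(t-r)$ tends to zero in
$L^2$ on the first of these sets by Lemma \ref{exterior}, and on the second by
\eqref{decay} and \eqref{gtail}. Now apply \eqref{iso} to $u-v^+$ with
$\rho=t+R$, and use Lemma \ref{boundary}.

\paragraph{Part (b)} By Lemma \ref{exterior} and \eqref{gtail}, the right side
of \eqref{dist} equals $\pi\int_{-\infty}^{t-t^\beta}b^2dr+o(1)$. This tends
to $E-\tilde E_+$ by \eqref{rest}, since $\int P\,dr\to0$.

\paragraph{Part (c)} By \eqref{energy} and Lemma \ref{boundary}, the energy in
the shell $ct<|x|<t-t^\beta$ equals $\pi\int_{ct<|r|<t-t^\beta}e\,dr+o(1)$.
This integral differs from the one in \eqref{rest} by at most
$\pi\int_{-\infty}^{ct}e\,dr$, which tends to zero by \eqref{decay}. \qed

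\section{Scattering with Additional Decay on Initial Data}

Let $u$ be as in Theorem \ref{main2}. Multiply the first identity in
\eqref{energy} at $t=0$ by $\kappa_0\rho^{\kappa_0-1}$, drop its last term and
integrate over $\rho>0$. Since $|x|^{\kappa_0}\le1+|x|^\kappa$, we obtain
\[
 K:=\int_{-\infty}^0|r|^{\kappa_0}e(r,0)\,dr
 \le\frac1\pi\int_{\Rm^3}|x|^{\kappa_0}\cE(x,0)\,dx<\infty.
\]
We consider two integrals along the characteristic line $t-r=\tau$:
\[
 M(\tau)=\int_0^\infty\frac{P(s-\tau,s)}{|s-\tau|^{\beta_0}}\,ds,\qquad
 F(\tau)=\int_0^\infty|f(s-\tau,s)|\,ds.
\]

\subsection{Integrals along Characteristic Lines}

\begin{lemma}\label{ML1}
We have $\int_\Rm M(\tau)\,d\tau\le\frac{2K}{p-2}$.
\end{lemma}
\begin{proof}
In \eqref{id} take $\phi=\min\{n|r|,|r|^{\kappa_0},n\}$ for $r<0$, and
$\phi=0$ for $r\ge0$. As $0<\kappa_0<1$, we have $0\le-\phi_r\le\phi/|r|$. So
the integrand on the right of \eqref{id} is at most $-(p-2)\phi P/|r|$, and
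\[
 (p-2)\int_0^T\!\!\int_{-\infty}^0\frac{\phi P}{|r|}\,dr\,dt
 \le\int_\Rm\phi\,e(r,0)\,dr\le K.
\]
Let $n,T\to\infty$; for $r<0$ the quotient $\phi/|r|$ increases to
$|r|^{-\beta_0}$. Since $P$ is even,
\[
 \int_\Rm M\,d\tau=\int_0^\infty\!\!\int_\Rm|r|^{-\beta_0}P\,dr\,dt
 \le\frac{2K}{p-2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{FM}
For every $\tau$ we have $F(\tau)^2\lesssim E^{\frac{p-1}{p+1}}M(\tau)$.
\end{lemma}
\begin{proof}
If $M(\tau)=0$ then $F(\tau)=0$, so we may assume $0<M(\tau)<\infty$. Let
$\rho>0$. By \eqref{fP} and H\"older's inequality, the part of $F(\tau)$ with
$|s-\tau|<\rho$ is
\[
 \lesssim M(\tau)^{\frac p{p+1}}
 \Big(\int_0^\rho r^{p\beta_0+1-p}dr\Big)^{\frac1{p+1}}
 \lesssim\big(M(\tau)\rho^{\beta_0}\big)^{\frac p{p+1}}\rho^{-\beta_0/2},
\]
because $p\beta_0+2-p=\frac{p-1}2\beta_0>0$. The remaining part is
$\lesssim E^{\frac p{p+1}}\rho^{-\beta_0/2}$ by \eqref{tail}. Now choose
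$\rho^{\beta_0}=E/M(\tau)$.
\end{proof}

\subsection{Completion of the Proof}

The two lemmas give $\|F\|_{L^2}^2\lesssim E^{\frac{p-1}{p+1}}K<\infty$. Hence
\[
 g(\tau)=b(-\tau,0)-\int_0^\infty f(s-\tau,s)\,ds
\]
is defined almost everywhere and belongs to $L^2(\Rm)$. By \eqref{duhamel},
for $t\ge0$,
\[
 |b(t-\tau,t)-g(\tau)|\le\int_t^\infty|f(s-\tau,s)|\,ds\le F(\tau).
\]
By dominated convergence the left side tends to zero in $L^2_\tau$ as
$t\to+\infty$. In view of \eqref{dist}, $u$ scatters to the free wave
\eqref{free}. This proves Theorem \ref{main2}. \qed

\begin{remark}
For $t\to+\infty$ we used only $E<\infty$ and $K<\infty$. Since $K$ is a
moment of the inward energy alone, the proof also gives the scattering
statement of \cite{sheninward}.
\end{remark}

\end{document}
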